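\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{The double complex of a Poisson algebra, term by term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Flato, Gerstenhaber and Voronov which yields the double
complex of a Poisson algebra is proved without their homotopy formula.
The Hochschild coboundary in the last argument commutes with every
coface of the Chevalley--Eilenberg coboundary except the last, which it
annihilates. The same argument gives their theorem on semisimple Leibniz
pairs, with a necessary correction in degree three.
\end{abstract}

\maketitle

To deform the product and the bracket of an algebra of observables
together, one needs a complex containing both Hochschild and
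Chevalley--Eilenberg cochains. By a {\bf Poisson algebra} over a
commutative ring $k$ we mean an associative algebra $A$, commutative or
not, with a Lie bracket for which every $[x,-]$ is a derivation of the
product. The functions on a Poisson manifold are one example, and any
associative algebra with its commutator is another. Flato, Gerstenhaber
and Voronov \cite{FGV} constructed the required complex. They began with
the case of a {\bf Leibniz pair} $(A,L)$, where a separate Lie algebra
$L$ acts on $A$ by derivations.

For a pair, one simply takes the cochains of $L$ with values in a complex
of $L$-modules. For a Poisson algebra something more happens. The lowest
vertical map $\delta_P$ treats one of the Lie arguments of a cochain as
an associative argument, so it is not induced by a map of coefficients.
That there is a complex at all rests on the identity
\[
\delta_{CE}\delta_P+\delta_P\delta_{CE}=0,
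\]
which is \cite[Theorem 4]{FGV} and is the main theorem considered here.

In this note we show that the identity holds one term at a time. With the
Lie arguments written first, $\delta_{CE}$ in Lie degree $q$ is an
alternating sum $\partial_0-\partial_1+\dots\pm\partial_q$ of operators
which make no distinction between the two kinds of argument. Up to sign,
$\delta_P$ is the operator $D$ measuring the failure of a cochain to be a
derivation in its last argument. Then $D\partial_i=\partial_iD$ for $i<q$
because the bracket is a derivation in its second variable, and
$D\partial_q=0$ because it is a derivation in its first. The proof is
valid for all Poisson modules, in all degrees and over any $k$. An
afterword applies it to the other theorem of \cite{FGV}, on pairs with
$L$ semisimple.

\section{Note on earlier proofs and Leibniz cohomology}

The proof in \cite{FGV} passes through the row of Hochschild degree one,
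which is absent from the Poisson complex. Two composites with values in
that row are expanded into single and double sums and compared. The
result is a homotopy formula of Cartan type \cite[Proposition 3]{FGV},
to which the Hochschild coboundary is then applied. Bao and Ye
\cite[Proposition 3.1]{BY1} construct a corresponding double complex of
free modules over the Poisson enveloping algebra; they expand the
critical square in the first case and state that the others are similar.
There are also operadic constructions of complexes of this kind, by
distributive laws \cite{FM} and, for Leibniz pairs, by Koszul duality
\cite{HL}. The proof below needs no auxiliary row, homotopy formula,
enveloping algebra or operad. No composite of coboundaries is expanded in
its arguments, and there is no induction.

Our way of writing $\delta_{CE}$ is borrowed from the cohomology of
Leibniz algebras (which are not to be confused with Leibniz pairs).
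Putting $[x_i,x_j]$ in the place of one of its entries is Loday's idea,
cf.\ \cite{LP}. The presimplicial view of the resulting coboundary is
that of Dzhumadil'daev \cite{Dz}; see also \cite[\S5]{Ka}. Closest to
what we use is the fact that omitting the last term of that coboundary
gives the coboundary with coefficients in $\Hom(L,M)$, for which see
Feldvoss and Wagemann \cite[Lemma 1.4]{FW} and the sources given there.
Thus Proposition~\ref{faces} is known, and Proposition~\ref{equiv} is in
substance \cite[Proposition 1]{FGV}; we prove both. What we add is the
termwise form of the theorem and the proof which it affords.

\section{Modules and cochains}

Let $L$ be a Lie algebra and $M$ an $L$-module, with action written
$[x,m]$. Denote by $T^n$ the module of all $n$-linear maps from $L$ to
$M$, with $T^0=M$. It is an $L$-module under
\[
[x,f](a_1,\dots,a_n)=[x,f(a_1,\dots,a_n)]
 -\sum_{j=1}^n f(a_1,\dots,[x,a_j],\dots,a_n).
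\]
Fixing the first $i$ arguments of $f\in T^n$ leaves an element of
$T^{n-i}$, written $f(x_0,\dots,x_{i-1},-)$. In this way we identify
\[
C^{p,q}=\Hom_k(\wedge^qL,T^p)
\]
with the set of elements of $T^{q+p}$ which are alternating in their
first $q$ arguments.

When $L=A$ is a Poisson algebra, a {\bf Poisson module} is an
$A$-bimodule $M$ which is also a Lie module, the bracket being a
derivation in each variable. Including the rule for $A$ itself, we have
\begin{equation}\label{second}
\begin{gathered}
{}[x,am]=[x,a]m+a[x,m],\qquad [x,mb]=[x,m]b+m[x,b],\\
[x,ab]=[x,a]b+a[x,b],
\end{gathered}
\end{equation}
and
\begin{equation}\label{first}
[ab,m]=a[b,m]+[a,m]b
\end{equation}
for $x,a,b\in A$ and $m\in M$. This is the definition of
\cite[\S3]{FGV} written out, cf.\ \cite[Remark 2.5]{BY2}.

\section{The coboundary for a Lie algebra}

The Chevalley--Eilenberg coboundary $C^{p,q}\to C^{p,q+1}$, with
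coefficients in $T^p$ and the standard signs, is
\begin{multline*}
(\delta_{CE}f)(x_0,\dots,x_q,-)
=\sum_{i}(-1)^i[x_i,f(x_0,\dots,\hat x_i,\dots,x_q,-)]\\
+\sum_{i<j}(-1)^{i+j}
 f([x_i,x_j],x_0,\dots,\hat x_i,\dots,\hat x_j,\dots,x_q,-).
\end{multline*}
For $0\le i\le n$ define the {\bf coface} $\partial_i:T^n\to T^{n+1}$ by
\[
(\partial_if)(x_0,\dots,x_i,-)=[x_i,f(x_0,\dots,x_{i-1},-)].
\]
That is, $x_i$ acts on the value and, with a minus sign, on each argument
to its right.

\begin{prop}\label{faces}
On $C^{p,q}$ one has $\delta_{CE}=\sum_{i=0}^q(-1)^i\partial_i$,
whatever the value of $p$.
\end{prop}

\begin{proof}
Move $[x_i,x_j]$ to the place vacated by $x_j$. It passes $j-1$
arguments, so its sign becomes $-(-1)^i$. For fixed $i$, the second sum
now supplies the action of $x_i$ on $x_{i+1},\dots,x_q$, and the first
its action on the value and on the last $p$ arguments. Together these
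make up $(-1)^i\partial_if$.
\end{proof}

\section{The coboundaries for a Poisson algebra}

Now let $L=A$ be a Poisson algebra and $M$ a Poisson module. The
Hochschild coboundary $\delta_H:T^p\to T^{p+1}$ is
\begin{multline*}
(\delta_Hg)(a_1,\dots,a_{p+1})=a_1g(a_2,\dots,a_{p+1})\\
+\sum_{j=1}^p(-1)^jg(\dots,a_ja_{j+1},\dots)
+(-1)^{p+1}g(a_1,\dots,a_p)a_{p+1}.
\end{multline*}
Applied to coefficients it gives $\delta_H:C^{p,q}\to C^{p+1,q}$. For
$n\ge1$ let $D:T^n\to T^{n+1}$ be the Hochschild coboundary in the last
argument alone:
\[
(Df)(y,a,b)=af(y,b)-f(y,ab)+f(y,a)b,
\]
where $y$ stands for the first $n-1$ arguments. It makes no difference
whether these are fixed before or after $D$ is applied.

The {\bf Poisson coboundary} $\delta_P:C^{0,q}\to C^{2,q-1}$ of
\cite{FGV} is zero for $q=0$, and otherwise is
\[
(\delta_Pf)(y,a,b)=af(b,y)-f(ab,y)+f(a,y)b.
\]
As $f$ is alternating, $\delta_Pf=(-1)^{q-1}Df$.

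\begin{prop}\label{equiv}
Both $D$ and $\delta_H$ commute with every $[x,-]$.
\end{prop}

\begin{proof}
Each is a signed sum of operations carrying $f$ to $af(\dots)$, to
$f(\dots)b$, or to $f(\dots,ab,\dots)$. Apply $[x,-]$ before and after
one of these. The terms in which $x$ acts on an argument other than $a$
or $b$ are identical, and the rest agree by the first, second or third
rule of \eqref{second}, respectively.
\end{proof}

\begin{thm}\label{main}
For every $q\ge0$ and $f\in T^q$,
\[
D\partial_if=\partial_iDf\quad(0\le i<q),\qquad D\partial_qf=0.
\]
Consequently $\delta_{CE}\delta_Pf+\delta_P\delta_{CE}f=0$ for every
$f\in C^{0,q}$.
\end{thm}

\begin{proof}
Let $i<q$, fix $x_0,\dots,x_i$, and put $g=f(x_0,\dots,x_{i-1},-)$. The
last argument of $f$ is still free, so the first equation reads
$D[x_i,g]=[x_i,Dg]$, which is Proposition~\ref{equiv}. As a function of
its last argument, $\partial_qf$ has the form $a\mapsto[a,m]$. This is a
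derivation by \eqref{first}, so $D\partial_qf=0$.

If $f\in C^{0,q}$ then $Df\in C^{2,q-1}$, and Proposition~\ref{faces}
gives
\[
D\delta_{CE}f=\sum_{i=0}^{q}(-1)^iD\partial_if
=\sum_{i=0}^{q-1}(-1)^i\partial_iDf=\delta_{CE}Df,
\]
the last two members being read as zero when $q=0$. Since $\delta_P$ is
$(-1)^qD$ on the left and $(-1)^{q-1}D$ on the right, this is the
assertion.
\end{proof}

The Poisson complex consists of the $C^{p,q}$ with $p\ne1$, placed in
total degree $p+q$:
\[
\begin{CD}
@. \vdots @. \vdots @. \vdots \\
@. @A{\delta_H}AA @A{\delta_H}AA @A{\delta_H}AA \\
0 @>>> C^{2,0} @>{\delta_{CE}}>> C^{2,1} @>{\delta_{CE}}>> C^{2,2}
 @>>> \cdots\\
@AAA @A{\delta_P}AA @A{\delta_P}AA @A{\delta_P}AA \\
M @>{\delta_{CE}}>> C^{0,1} @>{\delta_{CE}}>> C^{0,2}
 @>{\delta_{CE}}>> C^{0,3} @>>> \cdots
\end{CD}
\]
Its total coboundary is $\delta_P+\delta_{CE}$ on the bottom row and
$\delta_H+(-1)^p\delta_{CE}$ on the others. The bottom squares
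anticommute by the theorem, and the higher ones commute because
$\delta_H$ is a map of coefficient modules (Proposition~\ref{equiv}).
Classically $\delta_{CE}^2=0$ and $\delta_H^2=0$, and the latter gives
$\delta_H\delta_P=0$. So the total coboundary has square zero.

Note that the termwise equations say more than the original identity.
They hold for all multilinear $f$, alternating or not, and their proof
uses nothing about the operations except \eqref{second} and
\eqref{first}.

The brief description of Poisson modules in \cite[\S5]{FGV} mentions only
\eqref{first}, but the rules \eqref{second} from \cite[\S3]{FGV} are used
there too and cannot be dropped. For take $A=k[t]$ with zero bracket,
$M=k[t]/(t^2)$, and $[a,u+vt]=a'(0)vt$ for $u,v\in k$. This is a Lie
module satisfying \eqref{first}, yet for the quotient map $f:A\to M$ the
value of $D\delta_{CE}f-\delta_{CE}Df$ at $(t,t,1)$ is $-t$.

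\section{Afterword: Leibniz pairs with semisimple Lie algebra}

A {\bf module} $(M,P)$ over a Leibniz pair $(A,L)$ consists of an
$A$-bimodule $M$ with an $L$-action satisfying \eqref{second} for
$x\in L$, an $L$-module $P$, and a map of $L$-modules $P\to\Der(A,M)$.
By the proof of Proposition~\ref{equiv},
\[
K:\quad P\longrightarrow\Hom_k(A,M)\xrightarrow{\ \delta_H\ }
\Hom_k(A^{\otimes2},M)\xrightarrow{\ \delta_H\ }\cdots
\]
is a complex of $L$-modules, with $P$ in degree zero. The total
cohomology of $\Hom_k(\wedge^qL,K^p)$ is denoted $H^\bullet(A,L;M,P)$.

Suppose that $k=\mathbb R$ or $\mathbb C$, that $A,L,M,P$ are
finite-dimensional, and that $L$ is semisimple. According to
\cite[Theorem 2]{FGV}, this cohomology agrees in degrees $1,2,3$ with
that of the subcomplex $K^L$ of invariants. In degree three a summand is
missing from that statement.

To find it we replace $D$ by the classical Casimir homotopy, cf.\
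\cite{CE}; the resulting formula is of the type found by Hochschild and
Serre \cite[Theorem 13]{HS}. Let $e_r$ and $e^r$ be bases of $L$ dual
under the Killing form. We use three standard facts: $L=[L,L]$; the
tensor $\sum e^r\otimes e_r$ is invariant; and the Casimir operator
$c=\sum[e^r,[e_r,-]]$ commutes with $L$ and is invertible on every
non-trivial finite-dimensional irreducible module. (See
\cite[Chapter V, \S4]{Kn}; the real case follows by complexification.)

\begin{thm}
Under these hypotheses there are natural isomorphisms
\[
H^n(A,L;M,P)\cong\bigoplus_{p+q=n}H^q(L,k)\otimes H^p(K^L).
\]
The right side is $H^n(K^L)$ for $n\le2$, and for $n=3$ it is
\[
H^3(K^L)\oplus\bigl(H^3(L,k)\otimes H^0(K^L)\bigr).
\]
\end{thm}

\begin{proof}
Split $K=K_0\oplus K_1$, with $c$ nilpotent on each $K_0^p$ and
invertible on each $K_1^p$. Both are subcomplexes of $L$-modules. The
composition factors of $K_0^p$ are trivial, so $L$ acts there by strictly
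triangular matrices, hence by zero since $L=[L,L]$. Thus $K_0=K^L$.

On multilinear maps from $L$ to any module $N$ set
\[
(Bf)(y)=\sum_r[e^r,f(y,e_r)],
\]
with $B=0$ in degree zero. Like $D$, this involves only the last
argument, and it commutes with $L$ because $\sum e^r\otimes e_r$ is
invariant. For a $q$-cochain $f$, the proof of Theorem~\ref{main}
therefore gives $B\partial_if=\partial_iBf$ for $i<q$, while now
$B\partial_qf=cf$. Hence
\[
B\delta_{CE}f-\delta_{CE}Bf=(-1)^qcf,
\]
and $H^\bullet(L,N)=0$ whenever $c$ is invertible on $N$. The first
quadrant double complex belonging to $K_1$ thus has exact rows and
contributes nothing. The one belonging to $K^L$ is
$\Hom_k(\wedge^\bullet L,k)\otimes K^L$, and the K\"unneth formula gives
the isomorphism.

It remains to see that $H^1(L,k)=H^2(L,k)=0$. The first group is
$(L^*)^L=(L/[L,L])^*=0$, so the splitting above, applied to $L^*$, shows
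that $c$ is invertible on $L^*$. With trivial coefficients the last
coface vanishes. By Proposition~\ref{faces}, a $2$-cocycle $f$ with
values in $k$ is then a $1$-cocycle with values in $T^1=L^*$. It follows
that $f=\partial_0\lambda$ for some $\lambda\in L^*$, and this is also
the coboundary of $\lambda$ as a $1$-cochain with values in $k$.
\end{proof}

The extra summand does occur. Take $A=k$, $L=\mathfrak{sl}_2$, $M=0$ and
$P=k$, so that $K$ is $k$ in degree zero and $H^3(K^L)=0$. The total
complex has dimensions $1,3,3,1$, hence Euler characteristic zero. As
$H^0=k$ and $H^1=H^2=0$, we get $H^3(A,L;M,P)\cong k$. On the other hand
$H^0(K^L)\subset P^L$, so the statement in \cite{FGV} is correct as it
stands whenever $P^L=0$. This includes $(M,P)=(A,L)$, the case needed for
deformations.

\end{document}
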